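# Homogenization under oscillating differential constraints without ellipticity or rank conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit of nonconvex integral energies on fields subject to a periodically oscillating first-order linear constraint. No ellipticity, rank or dimension condition is imposed. The constraint may be in divergence or non-divergence form, and the energy may oscillate faster than, slower than, or at the same scale as the constraint. The limit is obtained by minimizing a local integral, given by cell formulas, over a divergence-free flux. We also treat arbitrary sequences of coefficients and random coefficients, and we characterize the constraints whose limits are local.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be bounded and open, $1<p<\infty$, and $Q=(0,1)^N$. "Periodic" means $Q$-periodic. Davoli and Fonseca [DF1] proposed to find the limit of $\int_\Omega f(x,x/\varepsilon^\alpha,u_\varepsilon)\,dx$ on fields $u_\varepsilon\rightharpoonup u$ in $L^p(\Omega;\mathbb R^d)$ satisfying
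$$\sum_i\partial_i\big(A^i(x/\varepsilon^\beta)u_\varepsilon\big)\to0\quad\text{or}\quad\sum_iA^i(x/\varepsilon^\beta)\,\partial_iu_\varepsilon\to0\qquad\text{in }W^{-1,p}(\Omega;\mathbb R^l),\tag{1}$$
where the $A^i$ are periodic $l\times d$ matrices. Put $\mathbb M=\mathbb R^{l\times N}$ and $A(y)\xi=(A^1(y)\xi|\cdots|A^N(y)\xi)\in\mathbb M$.

**Known results.** The main theorem of [DF1] (Theorem 1.3, stated in full as Theorem 5.1) treats the divergence form with $f=f(\xi)$, under the hypothesis
$$d=lN,\qquad A(y)\xi\cdot\xi\ge c|\xi|^2\quad(\mathbb M\cong\mathbb R^d,\ c>0).\tag{H}$$
It describes the limit as an infimum of lower limits of auxiliary two-scale functionals along weakly convergent sequences. For merely bounded $A$, the constraint is weakened to convergence in $W^{-1,q}$ for all $q<p$. An example shows that the limit can be nonlocal. To my knowledge, this is still the best result for (1) with $\beta>0$.

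Related results concern a fixed operator of constant rank. For constant coefficients, periodic homogenization is in [BFL, FK], and compactness and stochastic homogenization are due to Dal Maso, Ferreira and Fonseca [DFF]. Compactness for the divergence operator is in [AG]. Smooth non-oscillating coefficients are treated in [S, DF2, DF3].

**New results.**

1. Hypothesis (H) is removed, with no structural assumption in its place. The limit is given by cell formulas, and the endpoint $q=p$ is reached for bounded measurable coefficients (Theorem 1).
2. The same theorem covers both constraints in (1) and all $\alpha,\beta>0$, as well as non-oscillating energies.
3. Compactness and stochastic homogenization hold for oscillating operators without constant rank (Theorems 2 and 3).
4. Locality is characterized by a finite-dimensional condition (Theorem 4).
5. Under (H) the cell formula simplifies and the constraint can be imposed exactly (Proposition 5). Without (H) the formula of [DF1] can fail (Example 6), so a different formula is necessary.

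The idea is to keep the weak limit of the flux $Au_\varepsilon$ as a second unknown and to penalize the algebraic relation between field and flux. Auxiliary variables of this kind come from optimal control [BC], and the flux is used as an unknown in [DF1] when $A$ is invertible. Recovering a limit from minimum values on cubes follows [DM, DFF].

## 2. Statements

### The periodic problem

Let $A(y):\mathbb R^d\to\mathbb M$ and $B(y):\mathbb R^d\to\mathbb R^l$ be linear maps that are bounded, measurable and periodic in $y$. For $\gamma>0$ set
$$\mathscr A_\varepsilon u=\operatorname{div}\big(A(x/\varepsilon)u\big)+\varepsilon^{-1}B(x/\varepsilon)u,\qquad F_\varepsilon(u)=\int_\Omega f(x,x/\varepsilon^\gamma,u)\,dx,$$
where div acts on rows. Renaming $\varepsilon^\beta$ as $\varepsilon$ gives $\gamma=\alpha/\beta$. The first constraint in (1) is the case $B=0$. The second, for Lipschitz $A^i$, is the case $B=-\sum_i\partial_iA^i$.

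We assume that $f(x,z,\xi)$ is measurable and periodic in $z$, continuous in $\xi$, and satisfies
$$0\le f\le\Lambda(1+|\xi|^p),\qquad|f(x,z,\xi)-f(x',z,\xi)|\le\omega(|x-x'|)(1+|\xi|^p)\tag{F}$$
for a modulus of continuity $\omega$. No coercivity is assumed. For $1<q\le p$ let
$$\mathscr F_q'(u)=\inf\Big\{\liminf_{\varepsilon\to0}F_\varepsilon(u_\varepsilon):\ u_\varepsilon\rightharpoonup u\text{ in }L^p,\ \mathscr A_\varepsilon u_\varepsilon\to0\text{ in }W^{-1,q}\Big\},$$
and define $\mathscr F_q''$ in the same way with $\limsup$. As usual $\inf\emptyset=+\infty$.

Write $\langle\cdot\rangle_R$ for the mean over $R$. Let $P$ be the orthogonal projection of $\mathbb R^l$ onto the range of $\langle BB^T\rangle_Q$, and let $\Pi=I-P$. Then $\Pi B=0$ a.e. Put $Z=\mathbb R^d\times\Pi\mathbb M$ and define the linear subspace
$$V=\big\{(\langle w\rangle_Q,\langle\Pi Aw\rangle_Q):\ w\in L^p_{\rm loc}\text{ periodic},\ \operatorname{div}(Aw)+Bw=0\text{ in }\mathbb R^N\big\}\subset Z.$$

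**Cell problems.** For a bounded open set $R$, let $\mathcal T(R)$ consist of the fields $\tau\in L^p(\mathbb R^N;\mathbb M)$ such that $\operatorname{div}\tau\in L^p(\mathbb R^N)$, $\Pi\operatorname{div}\tau=0$, and both $\tau$ and $\operatorname{div}\tau$ vanish outside $R$. Throughout, $\lambda$ and $1/\kappa$ are positive integers. For an integrand $\varphi(y,\xi)$ and $\zeta=(\xi,\eta)\in Z$, set
$$m^{\kappa,\lambda}[\varphi,A,B,\varepsilon](\zeta;R)=\inf\Big\langle\varphi(\cdot,w)+\kappa|w|^p+\lambda|Aw-\eta-\tau|^p+\lambda|Bw+\varepsilon\operatorname{div}\tau|^p\Big\rangle_R.\tag{2}$$
The infimum is over *competitors* $(w,\tau)$ with $w\in L^p(R;\mathbb R^d)$, $\langle w\rangle_R=\xi$ and $\tau\in\mathcal T(R)$. We call $Aw-\eta-\tau$ and $Bw+\varepsilon\operatorname{div}\tau$ the *residuals*. Suppressing $\kappa,\lambda$, let
$$H_{A,B}[\varphi](\zeta)=\inf_{k\in\mathbb N}m^{\kappa,\lambda}[\varphi,A,B,1](\zeta;kQ).$$
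Each $H$ uses the projection belonging to its own coefficients, so $P=0$ when its second subscript is $0$. Let $J:Z\to\mathbb M$ be the map $J(\xi,\eta)=\eta$, and define
$$G^{\kappa,\lambda}(x,\zeta)=\begin{cases}H_{A,B}[f(x,\cdot,\cdot)](\zeta),&\gamma=1,\\ H_{J,0}[\varphi(x,\cdot,\cdot)](\zeta,J\zeta),&\gamma<1,\\ H_{A,B}[\psi(x,\cdot,\cdot)](\zeta),&\gamma>1.\end{cases}\tag{3}$$
The inner densities are obtained by freezing the slower variable:
$$\varphi(x,z,\zeta)=H_{A,B}[f(x,z,\cdot)](\zeta),\qquad\psi(x,y,\xi)=H_{A(y),0}[f(x,\cdot,\cdot)](\xi,A(y)\xi).\tag{4}$$
Finally, put $G^\kappa=\sup_\lambda G^{\kappa,\lambda}$ and $f_{\rm hom}=\inf_\kappa G^\kappa$. Both are monotone limits.

**Theorem 1.** *We have $0\le f_{\rm hom}(x,\zeta)\le C(1+|\zeta|^p)$ on $\Omega\times V$. For every $1<q\le p$ and $u\in L^p(\Omega;\mathbb R^d)$,*
$$\mathscr F_q'(u)=\mathscr F_q''(u)=\mathscr F(u):=\inf\Big\{\int_\Omega f_{\rm hom}(x,u,\sigma)\,dx:\ \sigma\in L^p,\ \operatorname{div}\sigma=0,\ (u,\sigma)\in V\text{ a.e.}\Big\}.\tag{5}$$

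In non-divergence form, constants solve the cell equation. If in addition $P=I$, then $V=Z=\mathbb R^d$ and $\mathscr F$ is finite on all of $L^p$: the constraint disappears in the limit. This happens for the scalar constraint $b(x/\varepsilon)\cdot\nabla u_\varepsilon\to0$ whenever $\operatorname{div}b\not\equiv0$.

### General and random coefficients

Let $\varepsilon_n\to0$. Let $A_n,B_n$ be measurable on $\mathbb R^N$ and bounded by $\Lambda$, and let $f_n$ be Carathéodory with $0\le f_n(x,\xi)\le\Lambda(1+|\xi|^p)$. Put $\mathscr A_nu=\operatorname{div}(A_nu)+\varepsilon_n^{-1}B_nu$. Assume that, for some orthogonal projection $P=I-\Pi$ and some $c>0$,
$$\Pi B_n=0,\qquad\langle B_nB_n^T\rangle_{\varepsilon_n(j+Q)}\ge cP\quad\text{for all }j\in\mathbb Z^N.\tag{6}$$
This is automatic if $B_n=0$, or if $B_n=B(\cdot/\varepsilon_n)$ with $B$ periodic.

**Theorem 2.** *There are a subsequence and integrands $g^\kappa:\Omega\times Z\to[0,\infty]$ with the following properties.*

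*(i) If $(u_n,\Pi A_nu_n)\rightharpoonup(u,\sigma)$ in $L^p$ and $\mathscr A_nu_n\to0$ in $W^{-1,q}$ for some $q>1$, then $\operatorname{div}\sigma=0$ and*
$$\int_\Omega g^\kappa(x,u,\sigma)\le\liminf_n\int_\Omega\big(f_n(x,u_n)+\kappa|u_n|^p\big).$$

*(ii) If $(u,\sigma)\in L^p(\Omega;Z)$, $\operatorname{div}\sigma=0$ and the left side is finite, then there is such a sequence with $q=p$, with $|u_n|^p$ uniformly integrable, and with energies converging to the left side.*

**Theorem 3.** *Let $B=0$ and $\gamma=1$. Let $A(y)$ and $f(y,\xi)$ be jointly measurable random fields, stationary under an ergodic measure-preserving action of $\mathbb Z^N$. Assume that $f$ is continuous in $\xi$, $|A|\le\Lambda$ and $0\le f\le\Lambda(1+|\xi|^p)$. Then (5) holds almost surely, with*
$$f_{\rm hom}(\zeta)=\inf_\kappa\sup_\lambda\inf_k\mathbb E\,m^{\kappa,\lambda}[f,A,0,1](\zeta;kQ)$$
*and with $V=\{f_{\rm hom}<\infty\}$, which is a linear subspace.*

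### Locality, and the setting of Davoli and Fonseca

Return to the periodic case with $\gamma=1$. Write $\mathscr F(u,U)$ for the limit on an open set $U\subset\Omega$. Call the constraint *local* if $U\mapsto\mathscr F(u,U)$ is subadditive for every $f$ satisfying (F) and every $u$ with $\mathscr F(u,\Omega)<\infty$. Subadditivity is the property that fails in the example of [DF1].

**Theorem 4.** *The constraint is local if and only if $V$ contains no element $(0,\eta)$ with $\eta\ne0$. In that case $V$ is the graph of a linear map $A_{\rm hom}$ on a subspace $V_1\subset\mathbb R^d$, and*
$$\mathscr F(u)=\int_\Omega f_{\rm hom}(x,u,A_{\rm hom}u)\,dx$$
*if $u\in V_1$ a.e. and $\operatorname{div}(A_{\rm hom}u)=0$, while $\mathscr F(u)=\infty$ otherwise.*

*If $B=0$ and (H) holds, the constraint is local if and only if $y\mapsto A(y)^{-T}a$ is curl-free for every $a\in\mathbb R^d$.*

**Proposition 5.** *Let $B=0$ and $f=f(\xi)$. Suppose that $A$ has a bounded measurable right inverse, as it does under (H). Then (5) remains true if one requires $\mathscr A_\varepsilon u_\varepsilon=0$. Moreover, on $V$,*
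$$f_{\rm hom}(\xi,\eta)=\inf_k\inf\big\{\langle f(w)\rangle_{kQ}:\ w\in L^p_{\rm loc}\ kQ\text{-periodic},\ \operatorname{div}(Aw)=0,\ \langle(w,Aw)\rangle_{kQ}=(\xi,\eta)\big\}.\tag{7}$$

**Example 6.** Let $N=2$, identify $\mathbb R^d=\mathbb C$ and $\mathbb R^l=\mathbb C^2$, and fix an irrational number $\vartheta$. Take
$$\mathscr A_\varepsilon u=\big(\partial_2u,\ (\partial_1-\vartheta\partial_2)(e^{2\pi ix_2/\varepsilon}u)\big),\qquad f(\xi)=\big||\xi|-1\big|^p.$$
This operator is in divergence form and has analytic coefficients. Its symbol is injective, so it has constant rank.

The solutions of $\mathscr A_\varepsilon u=0$ in $\mathbb R^2$ are the multiples of $u_\varepsilon=e^{2\pi i\vartheta x_1/\varepsilon}$. Since $u_\varepsilon\rightharpoonup0$ and $f(u_\varepsilon)=0$, we have $\mathscr F(0)=0$. But for every integer $n\ge1$, the only periodic solution of $\mathscr A_{1/n}w=0$ is zero. Formula (7) and the formula of [DF1], with its cell equation on the torus, use only these periodic solutions. Both therefore give $f(0)|\Omega|=|\Omega|$ instead of $0$.

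## 3. Tools

In Sections 3 and 4 the data are those of Theorem 2. Cubes are open with sides parallel to the axes. A sequence $(u_n)$ is *equi-integrable* if $(|u_n|^p)$ is uniformly integrable.

**Lemma 7.** *Let $m$ be as in (2), with $|A|,|B|\le\Lambda$ and $0\le\varphi\le\Lambda(1+|\xi|^p)$. Write $C_\zeta=C(1+|\zeta|^p)$, where $C$ depends only on $p,\Lambda,\kappa,\lambda$ and the dimensions.*

*(a) We have $0\le m(\zeta;R)\le C_\zeta$. For finitely many disjoint open sets $R_i\subset R$,*
$$|R|\,m(\zeta;R)\le\sum_i|R_i|\,m(\zeta;R_i)+C_\zeta\Big|R\setminus\bigcup_iR_i\Big|.$$

*(b) If $|\zeta-\zeta'|\le1$, then $|m(\zeta;R)-m(\zeta';R)|\le C_\zeta|\zeta-\zeta'|^{1/p}$.*

*(c) If two such integrands differ by at most $t(1+|\xi|^p)$ on $R$, their values $m(\zeta;R)$ differ by at most $C_\zeta t$.*

*Proof.* For (a), paste competitors and use $(\xi,0)$ on the remaining set. It therefore suffices to consider competitors of cost at most $C_\zeta$. These satisfy $\langle|w|^p\rangle_R\le C_\zeta$, which gives (c).

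For (b), let $t=|\zeta-\zeta'|>0$. Choose $E\subset R$ with $|E|=t|R|$ and $\int_E|w|^p\le t\int_R|w|^p$. Replace $w$ by $w+t^{-1}(\xi'-\xi)1_E$. The first two terms in (2) change by at most $C_\zeta t$. The residuals change by at most $Ct^{1/p}$ in the normalized $L^p(R)$ norm. ∎

We use the following consequence of the Hahn–Banach theorem and Poincaré's inequality.

**(D)** If $\rho\in L^p(R;\mathbb R^l)$ has mean zero on a cube $R$ of side $r$, there is $\tau$ vanishing outside $R$ with $\operatorname{div}\tau=1_R\rho$ in $\mathbb R^N$ and
$$\|\tau\|_p\le\sup\Big\{\int_R\rho\cdot\phi:\ \|\nabla\phi\|_{L^{p'}(R)}\le1\Big\}\le Cr\|\rho\|_p.$$
If $R$ is fixed and $\rho_n\rightharpoonup0$, then $\tau_n\to0$ in $L^p$ by Rellich's theorem.

Call a bounded sequence $(u_n)\subset L^p(U;\mathbb R^d)$ an *almost solution in $U$* if
$$\mathscr A_nu_n=\operatorname{div}h_n+\varepsilon_n^{-1}\rho_n\ \text{ in }U,\qquad h_n,\rho_n\to0\text{ in }L^p(U),\qquad\Pi\rho_n=0.\tag{8}$$
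Then $\operatorname{div}(\Pi A_nu_n)=\operatorname{div}\Pi h_n$, so every weak limit of $\Pi A_nu_n$ is divergence-free. Recall also that $T_n\to0$ in $W^{-1,q}(U)$ if and only if $T_n=\operatorname{div}h_n$ with $h_n\to0$ in $L^q(U)$.

**Lemma 8 (truncation).** *Let $(u_n)$ be bounded in $L^p(\Omega)$, with $\mathscr A_nu_n\to0$ in $W^{-1,q}$ for some $q>1$. Along a subsequence there are $M_n\to\infty$ such that $\tilde u_n=u_n1_{\{|u_n|\le M_n\}}$ is equi-integrable and is an almost solution in every $U\Subset\Omega$.*

*Proof.* Every bounded sequence in $L^p(\Omega)$ has a subsequence with equi-integrable truncations at some levels $M_n\to\infty$; see the proof of [FM, Lemma 2.15]. We may assume $q<p$. Then $u_n-\tilde u_n\to0$ in $L^q$. Hence $T_n=\mathscr A_n\tilde u_n$ has the form (8), with errors tending to zero in $L^q(\Omega)$.

Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $U$. Consider the two choices
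$$(s_n,S_n)=(1,\ \chi\Pi T_n)\qquad\text{and}\qquad(s_n,S_n)=(\varepsilon_n,\ \varepsilon_n\chi PT_n).$$
In each case, the two expressions for $T_n$ give
$$S_n=s_n\operatorname{div}a_n+b_n=s_n\operatorname{div}a_n'+b_n'\quad\text{in }\mathbb R^N.$$
Here $(a_n,b_n)$ is equi-integrable and supported in $\Omega$, and $(a_n',b_n')\to0$ in $L^q$.

Let $\phi_n=(1-s_n^2\Delta)^{-1}S_n$. By Mikhlin's theorem and scaling, the linear map $(a_n,b_n)\mapsto(\phi_n,s_n\nabla\phi_n)$ is bounded on each $L^r(\mathbb R^N)$, $1<r<\infty$, uniformly in $n$. The second representation thus shows that $(\phi_n,s_n\nabla\phi_n)\to0$ in $L^q$. Splitting $(a_n,b_n)$ into a part bounded in $L^{2p}$ and a part uniformly small in $L^p$ shows that $(\phi_n,s_n\nabla\phi_n)$ is equi-integrable on $\Omega$. So it tends to zero in $L^p(\Omega)$.

Finally, $S_n=\phi_n-s_n\operatorname{div}(s_n\nabla\phi_n)$. The first choice gives $\Pi T_n\to0$ in $W^{-1,p}(U)$. The second gives $PT_n=\varepsilon_n^{-1}\phi_n-\operatorname{div}(\varepsilon_n\nabla\phi_n)$ in $U$, with $\Pi\phi_n=0$. ∎

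Truncation does not change the weak limit of $(u_n,\Pi A_nu_n)$. It increases $\int f_n(x,u_n)$ by at most $\Lambda|\{|u_n|>M_n\}|$, which tends to zero.

**Lemma 9 (correction).** *If $(u_n)$ is an almost solution in $\Omega$, there are $v_n\to0$ in $L^p$ such that $\mathscr A_n(u_n+v_n)\to0$ in $W^{-1,p}$ and $\int_\Omega|f_n(x,u_n+v_n)-f_n(x,u_n)|\to0$.*

*Proof.* Extend $u_n$ and $\rho_n$ by zero. Choose $\theta_n\in(0,1]$ with $\theta_n\to0$ and $\|\rho_n\|_p/\theta_n\to0$. In each cell $S=\varepsilon_n(j+Q)$ meeting $\Omega$, Lyapunov's convexity theorem gives $S'\subset S$ with
$$\int_{S'}(1,|u_n|^p,B_nB_n^T)=\theta_n\int_S(1,|u_n|^p,B_nB_n^T).$$
On $S$ put
$$v_n=-\theta_n^{-1}1_{S'}B_n^T\langle B_nB_n^T\rangle_S^{-1}\langle\rho_n\rangle_S,$$
where the inverse is taken on the range of $P$. By (6), $\|v_n\|_p\le C\|\rho_n\|_p/\theta_n\to0$.

The function $\rho_n+B_nv_n$ has mean zero on each cell. By (D), it equals $\varepsilon_n\operatorname{div}h_n'$ with $h_n'\to0$ in $L^p$. Thus
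$$\mathscr A_n(u_n+v_n)=\operatorname{div}(h_n+A_nv_n+h_n')\to0\quad\text{in }W^{-1,p}.$$
The change in energy is at most $C\sum_S\int_{S'}(1+|u_n|^p+|v_n|^p)$, which tends to zero. ∎

**Lemma 10 (boundary values).** *Let $U_n\subset\Omega$ be a finite union of disjoint cubes $R$ of side $r_n$. Let $E_n^k$ denote averaging over the $2^{kN}$ dyadic subcubes of each $R$. Let $b_n:U_n\to\mathbb M$ be equi-integrable, with*
$$\|E_n^kb_n\|_{L^p(U_n)}\to0\quad\text{for each fixed }k.\tag{9}$$

*(a) Suppose that $\operatorname{div}b_n=\operatorname{div}h_n+r_n^{-1}\rho_n$ in $U_n$, with $\|h_n\|_p+\|\rho_n\|_p\to0$. Then there are $\tau_n$ with $\|b_n-\tau_n\|_{L^p(U_n)}\to0$ and $\operatorname{div}(1_R\tau_n)=0$ in $\mathbb R^N$ for each $R$.*

*(b) Suppose instead that $r_n/\varepsilon_n\to\infty$ and $b_n=\Pi A_nu_n-\sigma_n$. Here $(u_n)$ is an equi-integrable almost solution in an open set containing all $U_n$, and $\sigma_n:U_n\to\Pi\mathbb M$ is divergence-free in each $R$. Then there are $\tau_n$ with $1_R\tau_n\in\mathcal T(R)$ for each $R$ and*
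$$\|A_nu_n-\sigma_n-\tau_n\|_{L^p(U_n)}+\|B_nu_n+\varepsilon_n\operatorname{div}\tau_n\|_{L^p(U_n)}\to0.$$

*Proof.* (a) Every field annihilating $\{\nabla\phi:\phi\in W^{1,p'}(U_n;\mathbb R^l)\}$ has the required divergence property. By duality, the distance from $b_n$ to this annihilator is
$$\sup\Big\{\int_{U_n}b_n:\nabla\phi\ ;\ \|\nabla\phi\|_{p'}\le1\Big\}.$$
We may assume that $\phi$ has mean zero on each cube, so that $\|\phi\|_{p'}\le Cr_n$.

Fix $\chi\in C_c^\infty(Q;[0,1])$ and transplant it to every cube, obtaining $\chi_n$. The field $\Psi=\phi\otimes\nabla\chi_n$ satisfies $\|\Psi\|_{p'}+r_n\|\nabla\Psi\|_{p'}\le C_\chi$. Hence $\|\Psi-E_n^k\Psi\|_{p'}\le C_\chi2^{-k}$. Since $\nabla\phi=(1-\chi_n)\nabla\phi+\nabla(\chi_n\phi)-\Psi$,
$$\Big|\int b_n:\nabla\phi\Big|\le\|(1-\chi_n)b_n\|_p+C_\chi\big(\|h_n\|_p+\|\rho_n\|_p+\|E_n^kb_n\|_p+2^{-k}\|b_n\|_p\big).$$
Let $n\to\infty$, then $k\to\infty$, and finally let $|Q\cap\{\chi\ne1\}|\to0$, using equi-integrability.

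(b) Part (a) applies to $b_n$ and gives fields $\tau_n'$. Choose cutoffs $\chi_n\in C_c^\infty(U_n;[0,1])$ with $\varepsilon_n\|\nabla\chi_n\|_\infty\to0$ and $|U_n\cap\{\chi_n\ne1\}|\to0$. With $h_n,\rho_n$ from (8), set
$$\tau_n=\tau_n'+\chi_nP(A_nu_n-h_n).$$
The first residual tends to zero by equi-integrability. So does the second, since
$$B_nu_n+\varepsilon_n\operatorname{div}\tau_n=(1-\chi_n)B_nu_n+\chi_n\rho_n+\varepsilon_nP(A_nu_n-h_n)\nabla\chi_n.\qquad∎$$

## 4. Proof of Theorem 2

**The integrands.** Write $m_n^{\kappa,\lambda}=m^{\kappa,\lambda}[f_n,A_n,B_n,\varepsilon_n]$. By Lemma 7 and the Arzelà–Ascoli theorem, there is a subsequence along which
$$m_n^{\kappa,\lambda}(\cdot;R)\to m_\infty^{\kappa,\lambda}(\cdot;R)\quad\text{locally uniformly, for all }\kappa,\lambda\text{ and all dyadic }R\Subset\Omega.\tag{10}$$
We prove the theorem along any such subsequence.

Let $R_j(x)$ be the dyadic cube of side $2^{-j}$ containing $x$. By Lemma 7(a), the functions $x\mapsto m_\infty^{\kappa,\lambda}(\zeta;R_j(x))$ form a bounded submartingale on each dyadic cube compactly contained in $\Omega$. Using Lemma 7(b), for a.e. $x$ they converge, locally uniformly in $\zeta$, to a Carathéodory function $g^{\kappa,\lambda}(x,\zeta)$. Set $g^\kappa=\sup_\lambda g^{\kappa,\lambda}$.

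For open $U\subset\Omega$, let $\mathcal D_j(U)$ be the family of dyadic cubes $R\Subset U$ of side $2^{-j}$. Lebesgue's differentiation theorem and Vitali's convergence theorem give, for $(u,\sigma)\in L^p(U;Z)$,
$$\sum_{R\in\mathcal D_j(U)}|R|\,m_\infty^{\kappa,\lambda}\big(\langle(u,\sigma)\rangle_R;R\big)\longrightarrow\int_Ug^{\kappa,\lambda}(x,u,\sigma).\tag{11}$$

**Lower bound.** Let $(u_n)$ be an equi-integrable almost solution in $U$, with $(u_n,\Pi A_nu_n)\rightharpoonup(u,\sigma)$. Fix $R\in\mathcal D_j(U)$. Apply Lemma 10(b) with $U_n=R$ and $\sigma_n=\sigma$. Condition (9) follows from weak convergence.

The pair $(u_n,\tau_n)$ is a competitor for the datum $(\langle u_n\rangle_R,\langle\sigma\rangle_R)$. Therefore
$$|R|\,m_\infty^{\kappa,\lambda}\big(\langle(u,\sigma)\rangle_R;R\big)\le\liminf_n\int_R\big(f_n(x,u_n)+\kappa|u_n|^p\big)+\lambda\int_R|\sigma-\langle\sigma\rangle_R|^p.$$
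Sum over $R$ and let $j\to\infty$. The last terms vanish in the limit, and (11) yields
$$\int_Ug^{\kappa,\lambda}(x,u,\sigma)\le\liminf_n\int_U\big(f_n(x,u_n)+\kappa|u_n|^p\big).\tag{12}$$
To obtain (i), pass to a subsequence realizing the lower limit and apply Lemma 8. Then let $\lambda\to\infty$ and $U\uparrow\Omega$ in (12).

**Upper bound.** Let $\operatorname{div}\sigma=0$ and $I=\int_\Omega g^\kappa(x,u,\sigma)<\infty$. For each $\lambda$, choose $j(\lambda)\ge\lambda$ such that the sum in (11), with $U=\Omega$, is at most $I+1/\lambda$. Choose $\lambda_n\to\infty$ so slowly that, for $j_n=j(\lambda_n)$ and large $n$,
$$\sum_{R\in\mathcal D_{j_n}(\Omega)}|R|\,m_n^{\kappa,\lambda_n}\big(\langle(u,\sigma)\rangle_R;R\big)\le I+2/\lambda_n.$$
Paste almost optimal competitors on these cubes and extend by zero, obtaining $(w_n,\tau_n)$. Let $\sigma_n$ equal $\langle\sigma\rangle_R$ on each of these cubes and zero elsewhere. Then
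$$\int_\Omega\Big(f_n(x,w_n)+\kappa|w_n|^p+\lambda_n|A_nw_n-\sigma_n-\tau_n|^p+\lambda_n|B_nw_n+\varepsilon_n\operatorname{div}\tau_n|^p\Big)\le I+o(1).$$
Hence $w_n$ and $\tau_n$ are bounded in $L^p$. Since $\sigma_n\to\sigma$ in $L^p$, the fields
$$h_n=A_nw_n-\sigma-\tau_n,\qquad\rho_n=B_nw_n+\varepsilon_n\operatorname{div}\tau_n$$
tend to zero in $L^p$. They satisfy (8) for $w_n$, because $\operatorname{div}\sigma=0$.

On each cube $R\in\mathcal D_{j_n}(\Omega)$ we have $\langle w_n\rangle_R=\langle u\rangle_R$. We also have $\langle\Pi\tau_n\rangle_R=0$, since $1_R\Pi\tau_n$ is divergence-free and compactly supported. It follows that $(w_n,\Pi A_nw_n)\rightharpoonup(u,\sigma)$.

Lemma 9 now gives $u_n$ with the same weak limits, with $\mathscr A_nu_n\to0$ in $W^{-1,p}$, and with energy at most $I+o(1)$. By (i), the energies converge to $I$.

Finally, apply Lemma 8 to any subsequence of $(u_n)$. By (12), the truncations also have limiting energy at least $I$. Hence $\kappa\int_{\{|u_n|>M_n\}}|u_n|^p\to0$. So every subsequence has an equi-integrable subsequence, and $(u_n)$ is equi-integrable. ∎

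## 5. Proofs of Theorems 1 and 3

Fix $\varepsilon_n\to0$. Put $\delta_n=\varepsilon_n^\gamma$, $A_n=A(\cdot/\varepsilon_n)$, $B_n=B(\cdot/\varepsilon_n)$ and $f_n(x,\xi)=f(x,x/\delta_n,\xi)$. We prove two assertions.

**(L)** Let $U\Subset U'\subset\Omega$. If $(u_n)$ is an equi-integrable almost solution in $U'$ and $(u_n,\Pi A_nu_n)\rightharpoonup(u,\sigma)$, then
$$\int_UG^{\kappa,\lambda}(x,u,\sigma)\le\liminf_n\int_{U'}\big(f_n(x,u_n)+C_0\kappa|u_n|^p\big),$$
where $C_0$ depends only on $p$ and $\|A\|_\infty$.

**(U)** Along any subsequence satisfying (10), we have $g^\kappa(x,\cdot)\le G^\kappa(x,\cdot)$ for a.e. $x$.

### 5.1. One scale

Consider (2) with periodic data and $\varepsilon=1$, and let $H=\inf_km(\cdot;kQ)$. A cube $R$ of side $L\ge1$ lies in a cube with integer vertices and side at most $L+2$. By Lemma 7(a),
$$H(\zeta)\le m(\zeta;R)+C_\zeta/L.\tag{13}$$
Conversely, fill $R$ with integer translates of $kQ$ and use Lemma 7(a) again. It follows that $m(\zeta;R)\to H(\zeta)$ as $L\to\infty$, uniformly in the position of $R$.

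Let $\gamma=1$. Rescaling and Lemma 7(c) give
$$|m_\infty^{\kappa,\lambda}(\zeta;R)-G^{\kappa,\lambda}(x,\zeta)|\le C_\zeta\,\omega(\operatorname{diam}R)\qquad(x\in R).$$
Thus $g^{\kappa,\lambda}=G^{\kappa,\lambda}$ along every subsequence satisfying (10). This proves (U). By (12) it also proves (L), even with $U=U'$ and $C_0=1$.

### 5.2. Separated scales: proof of (L)

Let $\gamma\ne1$, $s_n=\max\{\varepsilon_n,\delta_n\}$ and $t_n=\min\{\varepsilon_n,\delta_n\}$.

In (4), write competitors as $(\xi+w,\tau)$ with $w$ of mean zero. By separability and continuity of the cost, the infima can be restricted to one countable family
$$(w_i,\tau_i)\ \text{ on }k_iQ,\qquad\langle w_i\rangle_{k_iQ}=0,\qquad i\in\mathbb N,\tag{14}$$
which does not depend on the frozen variables or on the datum. So $\varphi$ and $\psi$ are measurable. By Lemma 7 they satisfy the hypotheses on $f$, with constants depending on $\kappa,\lambda$. Section 5.1 therefore applies to them. Lemma 7 also shows that $G^{\kappa,\lambda}$ is continuous in every regime.

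Let $E_r$ denote averaging over the cubes $r(j+Q)$, $j\in\mathbb Z^N$. We first find an intermediate scale at which a given sequence does not oscillate, by the usual pigeonhole argument on martingale increments.

**Lemma 11.** *Let $(a_n)$ be equi-integrable and supported in a fixed bounded set. There are $r_n$ with $t_n\ll r_n\ll s_n$ such that $\|E_{2^{-k}r_n}a_n-E_{r_n}a_n\|_p\to0$ for each fixed $k$.*

*Proof.* Choose integers $K=K_n\to\infty$ with $2^{-K^2}s_n/t_n\to\infty$, and put $r(i)=2^{-iK}s_n$. Let $a_n'=a_n1_{\{|a_n|\le\log K\}}$, so that $a_n-a_n'\to0$ in $L^p$.

The functions $(E_{r(i+1)}-E_{r(i)})a_n'$, $1\le i\le K$, are orthogonal in $L^2$. Hence one of them has $L^2$ norm at most $CK^{-1/2}\log K$. It is bounded by $2\log K$ and supported in a fixed bounded set, so it tends to zero in $L^p$. Take $r_n=r(i)$ for this $i$. For $k\le K$ we have
$$E_{2^{-k}r_n}-E_{r_n}=E_{2^{-k}r_n}(E_{r(i+1)}-E_{r(i)}),$$
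which gives the claim. ∎

Take $(u_n)$ as in (L), extended by zero outside $U'$. Apply Lemma 11 to
$$a_n=\Pi A_nu_n\quad(\gamma<1),\qquad a_n=A_nu_n\quad(\gamma>1).$$
Write $E_n=E_{r_n}$. Let $U_n$ be the union of the grid cubes $R$ of side $r_n$ that meet $U$. For large $n$, $U_n\subset U'$. Averaging preserves equi-integrability and, since $r_n\to0$, weak limits. The fields $b_n=a_n-E_na_n$ satisfy (9).

Let $\mu_n$ be the measure $r_n^{-N}dx\,dx'$ on $\bigcup_RR\times R$. Both of its marginals are Lebesgue measure on $U_n$. If $a$ is periodic and locally integrable, with values in a separable Banach space, continuity of translations in $L^1$ gives
$$\int\|a(x/s_n)-a(x'/s_n)\|\,d\mu_n\to0.\tag{15}$$

**The case $\gamma<1$.** Apply Lemma 10(b) with $\sigma_n=E_na_n$, and put $\zeta_n=E_n(u_n,a_n)$. For $x'\in R$, use $(u_n,\tau_n)$ as a competitor on $R$ for the frozen integrand $f_n(x',\cdot)$. Apply (13) with $L=r_n/\varepsilon_n$ and integrate in $x'$. This gives
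$$\int_{U_n}\varphi(x',x'/\delta_n,\zeta_n(x'))\,dx'\le\int\big(f_n(x',u_n(x))+\kappa|u_n(x)|^p\big)\,d\mu_n+o(1).$$

On the right we may replace $f_n(x',\cdot)$ by $f_n(x,\cdot)$, with error $o(1)$. Indeed, the set $\{|u_n(x)|>M\}$ contributes uniformly little for large $M$. On its complement, use (F) to reduce to finitely many values $x_0$ of the first variable of $f$. Then apply (15) to $z\mapsto f(x_0,z,\cdot)\in C(\{|\xi|\le M\})$.

In $U$ we have, with $h_n$ from (8),
$$\operatorname{div}(J\zeta_n)=\operatorname{div}(E_na_n-a_n+\Pi\tau_n+\Pi h_n),$$
and the field on the right tends to zero in $L^p$. So $(\zeta_n)$ is an equi-integrable almost solution for the coefficients $(J,0)$, with weak limit $(u,\sigma)$. Section 5.1, applied to $\varphi$ at scale $\delta_n$, gives
$$\int_UG^{\kappa,\lambda}(x,u,\sigma)\le\liminf_n\int_U\big(\varphi(x,x/\delta_n,\zeta_n)+\kappa|\zeta_n|^p\big).$$
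Since $\|\zeta_n\|_p\le(1+\|A\|_\infty)\|u_n\|_p$, (L) follows.

**The case $\gamma>1$.** In each cube,
$$\operatorname{div}b_n=\operatorname{div}h_n+r_n^{-1}\,\frac{r_n}{\varepsilon_n}(\rho_n-B_nu_n).$$
As $r_n/\varepsilon_n\to0$, Lemma 10(a) gives divergence-free fields $\tau_n$ with $b_n-\tau_n\to0$ in $L^p(U_n)$. Put $\bar u_n=E_nu_n$. By (15) and equi-integrability,
$$\int\big(|A_n(x)-A_n(x')|^p+|B_n(x)-B_n(x')|^p\big)|u_n(x)|^p\,d\mu_n\to0.$$
Jensen's inequality then gives
$$E_n(A_nu_n)-A_n\bar u_n\to0,\qquad E_n(B_nu_n)-B_n\bar u_n\to0\quad\text{in }L^p(U_n).\tag{16}$$
Combining these facts,
$$\int\big|A_n(x')\big(u_n(x)-\bar u_n(x')\big)-\tau_n(x)\big|^p\,d\mu_n\to0.$$

For $x'\in R$, use $(u_n,\tau_n)$ as a competitor on $R$ for the constant coefficients $(A_n(x'),0)$ and the integrand $f(x',\cdot/\delta_n,\cdot)$. Apply (13) with $L=r_n/\delta_n$, integrate in $x'$, and use (F). We obtain
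$$\int_{U_n}\psi(x,x/\varepsilon_n,\bar u_n)\le\int_{U_n}\big(f_n(x,u_n)+\kappa|u_n|^p\big)+o(1).$$

Next, $(\bar u_n)$ is an almost solution in $U$. To see this, write
$$\mathscr A_n(u_n-\bar u_n)=\operatorname{div}(A_nu_n-A_n\bar u_n-\tau_n)+\frac{B_nu_n-E_n(B_nu_n)}{\varepsilon_n}+\frac{E_n(B_nu_n)-B_n\bar u_n}{\varepsilon_n}.$$
The first and third terms have the form (8), by (16). By (D), the second is the divergence of a field with $L^p$ norm $O(r_n/\varepsilon_n)$.

By (16) we also have $(\bar u_n,\Pi A_n\bar u_n)\rightharpoonup(u,\sigma)$. Section 5.1, applied to $\psi$ and $\bar u_n$, gives (L) with $C_0=2$.

### 5.3. Separated scales: proof of (U)

Fix $x_0\in\Omega$, $\zeta=(\xi,\eta)\in Z$, $\theta>0$, and integers $\lambda\ge2^p\lambda'$. For now replace $f$ by $f(x_0,\cdot,\cdot)$.

Choose $k$ and a competitor $(v,\tau)$ on $kQ$ for the outer problem in (3), with cost less than $G^{\kappa,\lambda}(x_0,\zeta)+\theta$. By averaging, we may take $v$ constant on the cubes of a fine dyadic subdivision of $kQ$.

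The inner density is $\inf_i\Phi_i$, where $\Phi_i$ is the cost of the $i$-th competitor in (14), viewed as a function of the frozen slow variable and the datum. Each $\Phi_i(\cdot,v(\cdot))$ is bounded. Restrict first to finitely many indices. Then approximate the sets on which each index is optimal by unions of dyadic cubes. This gives a finer subdivision into cubes $D$, and indices $i(D)$, such that
$$\sum_D\int_D\Phi_{i(D)}(y,v)\,dy\le\int_{kQ}\inf_i\Phi_i(y,v)\,dy+\theta k^N.\tag{17}$$

We claim that, for every sequence $j_n\in\mathbb Z^N$,
$$\limsup_nm_n^{\kappa,\lambda'}\big(\zeta;s_n(j_n+kQ)\big)\le G^{\kappa,\lambda}(x_0,\zeta)+2\theta.\tag{18}$$
Change variables by $x=s_n(j_n+y)$ and set $Y_n(y)=x/t_n$. The slow data are now evaluated at $y$, and the fast data at $Y_n(y)$.

Extend each pair in (14) periodically. Let $(w_n',\tau_n')=(w_{i(D)},\tau_{i(D)})\circ Y_n$ on the complete period cubes contained in $D$, and let it vanish on the rest of $D$. The measure of this remainder tends to zero. The field $w_n'$ has mean zero and tends weakly to zero.

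*If $\gamma<1$,* write $v=(v^1,v^2)\in Z$ and use the competitor $(v^1+w_n',\tau+\tau_n')$. Since $\operatorname{div}\tau=0$, its residuals are
$$\big[A(Y_n)(v^1+w_n')-v^2-\tau_n'\big]+\big[v^2-\eta-\tau\big]\quad\text{and}\quad B(Y_n)(v^1+w_n')+\frac{\varepsilon_n}{\delta_n}\operatorname{div}\tau_n'.$$

*If $\gamma>1$,* then $Bw_n'\rightharpoonup0$. By (D) there are $\tau_n''\in\mathcal T(kQ)$, tending to zero in $L^p$, with $Bw_n'+\operatorname{div}\tau_n''=\langle Bw_n'\rangle_{kQ}$ on $kQ$. Use the competitor $(v+w_n',\tau+\tau_n'+\tau_n'')$. Up to terms tending to zero in $L^p$, its residuals are
$$\big[Aw_n'-\tau_n'\big]+\big[Av-\eta-\tau\big]\quad\text{and}\quad Bv+\operatorname{div}\tau.$$

In both cases the residuals are sums of residuals of the inner and outer problems. Separate them using $\lambda'|a+b|^p\le\lambda|a|^p+\lambda|b|^p$.

We now use the Riemann–Lebesgue lemma in its Young measure form. If $W\in L^p_{\rm loc}$ is $k_iQ$-periodic and $\Theta$ is Carathéodory with $p$-growth, then, whatever the shifts $j_n$,
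$$\int_D\Theta\big(y,W(Y_n(y))\big)\,dy\to\int_D\langle\Theta(y,W)\rangle_{k_iQ}\,dy.$$
So the integrals of the inner terms converge to the left side of (17). Adding the outer penalties proves (18).

Since $j_n$ is arbitrary, (18) is uniform over the lattice. Fill a dyadic cube $R\ni x_0$ with such lattice cubes and apply Lemma 7(a). Then restore the dependence on $x$ by Lemma 7(c). The result is
$$m_\infty^{\kappa,\lambda'}(\zeta;R)\le G^\kappa(x_0,\zeta)+2\theta+C_\zeta\,\omega(\operatorname{diam}R).$$
Shrink $R$ to $x_0$, let $\theta\to0$, and take the supremum over $\lambda'$. This proves (U).

### 5.4. Proof of Theorem 1

**Growth.** Since $V$ is finite-dimensional, each $\zeta\in V$ is realized by a periodic cell solution $w$ with $\|w\|_{L^p(Q)}\le C|\zeta|$. Apply (L) on small balls to the exact solutions $w(x/\varepsilon_n)$. By continuity of $G^{\kappa,\lambda}$,
$$G^\kappa(x,\zeta)\le C(1+|\zeta|^p)\quad\text{on }\Omega\times V,\tag{19}$$
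with $C$ independent of $\kappa$.

**Lower bound.** Take a family admissible for $\mathscr F_q'(u)$ and a sequence $\varepsilon_n$ realizing its lower limit. By two-scale compactness [A], we may assume that $u_n=u_{\varepsilon_n}$ two-scale converges to some $w\in L^p(\Omega\times Q;\mathbb R^d)$. Then
$$u=\langle w(x,\cdot)\rangle_Q,\qquad\Pi A_nu_n\rightharpoonup\sigma:=\langle\Pi Aw(x,\cdot)\rangle_Q,\qquad\operatorname{div}\sigma=0.$$
Test the constraint with $\varepsilon_n\chi(x)\phi(x/\varepsilon_n)$, where $\chi\in C_c^\infty(\Omega)$ and $\phi$ is smooth and periodic. This gives $\operatorname{div}_y(Aw)+Bw=0$ for a.e. $x$. Hence $(u,\sigma)\in V$ a.e.

Lemma 8 and (L), with $\lambda\to\infty$ and $U\uparrow\Omega$, give
$$\int_\Omega f_{\rm hom}(x,u,\sigma)\le\int_\Omega G^\kappa(x,u,\sigma)\le\lim_nF_{\varepsilon_n}(u_n)+C_0\kappa\sup_n\|u_n\|_p^p.$$
Letting $\kappa\to0$ proves $\mathscr F\le\mathscr F_q'$.

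**Upper bound.** Let $\sigma$ be admissible in (5). By (19), $I=\int_\Omega G^\kappa(x,u,\sigma)$ is finite. Let $\mathcal B$ be a closed ball in $L^p$ containing $u$ and $\{v:\kappa\|v\|_p^p\le I+1\}$. Let $\mathsf d$ metrize the weak topology on $\mathcal B$, and put
$$e(\varepsilon)=\inf_{v\in\mathcal B}\Big\{\mathsf d(v,u)+\|\mathscr A_\varepsilon v\|_{W^{-1,p}}+(F_\varepsilon(v)-I)^+\Big\}.$$
By (U) and Theorem 2(ii), every sequence $\varepsilon_n\to0$ has a subsequence along which $e\to0$. Hence $e(\varepsilon)\to0$, and so $\mathscr F_p''(u)\le I$.

Let $\kappa\to0$, using (19) and dominated convergence, and take the infimum over $\sigma$. We obtain
$$\mathscr F\le\mathscr F_q'\le\mathscr F_q''\le\mathscr F_p''\le\mathscr F.\qquad∎$$

### 5.5. Proof of Theorem 3

We use the subadditive ergodic theorem [AK] in the following form [DM, LM]. Let $\nu$ be a random function of bounded open sets that is stationary under an ergodic $\mathbb Z^N$-action. Assume that $0\le\nu(R)\le C|R|$ and that $\nu$ is subadditive under finite partitions up to null sets. Then almost surely, for every cube $R$,
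$$\nu(tR)/|tR|\to\inf_kk^{-N}\mathbb E\,\nu(kQ)\qquad(t\to\infty).$$

Apply this to $\nu(R)=|R|\,m^{\kappa,\lambda}[f,A,0,1](\zeta;R)$. Measurability follows by restricting to countably many competitors. The bound and subadditivity are Lemma 7(a). Call the limit $G^{\kappa,\lambda}(\zeta)$. By Lemma 7(b), a single event of probability one serves for all $\kappa,\lambda,\zeta$.

On this event, (10) holds for every sequence $\varepsilon_n\to0$, and $g^{\kappa,\lambda}=G^{\kappa,\lambda}$. So (L) and (U) hold.

Let $h$ be the function $\sup_\lambda G^{1,\lambda}$ computed for $f=0$. The corresponding cell values are convex, even and $p$-homogeneous in $\zeta$, and so is $h$. Therefore $V=\{h<\infty\}$ is a subspace on which $h\le C|\zeta|^p$. Comparing integrands gives
$$\kappa h\le G^\kappa\le\Lambda+(1+\Lambda)h.$$
Thus (19) holds, and $G^\kappa=\infty$ outside $V$. Section 5.4 now applies. The inclusion $(u,\sigma)\in V$ follows here from the finiteness of $\int G^\kappa(u,\sigma)$. ∎

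## 6. Proofs of Theorem 4 and Proposition 5

**Proof of Theorem 4.** If $V$ contains no $(0,\eta)$ with $\eta\ne0$, then $\sigma$ in (5) is determined pointwise by $u$. This gives the stated integral formula on every open subset, and hence subadditivity.

Conversely, suppose that $(0,\eta)\in V$ with $\eta\ne0$, and let $w$ be a corresponding cell solution. Choose $e\in\mathbb R^N$ with $\eta e\ne0$, and set $\chi(x)=e\cdot x$. Since $\operatorname{div}(\chi\eta)=\eta e$, the field $\chi\eta$ has distance $d_0>0$ in $L^p(\Omega)$ from the divergence-free fields.

For $0<\theta<1$, choose a bounded periodic $w'$ with $\|w-w'\|_{L^p(Q)}\le\theta$, and put
$$f(x,y,\xi)=|\xi-\chi(x)w'(y)|^p.$$
This integrand satisfies (F). The constants $C$ below do not depend on $\theta$.

Let $u_n\rightharpoonup0$ be admissible. Along a subsequence,
$$\Pi A_n\big(u_n-\chi w'(\cdot/\varepsilon_n)\big)\rightharpoonup\sigma-\chi\langle\Pi Aw'\rangle_Q,\qquad\operatorname{div}\sigma=0.$$
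Weak lower semicontinuity of the norm gives
$$\|A\|_\infty\,\mathscr F(0,\Omega)^{1/p}\ge d_0-C\theta.\tag{20}$$

Now cover $\overline\Omega$ by finitely many cubes $R$ meeting $\Omega$, with centers $x_R$, diameters at most $\theta$, and total volume at most $C$. The exact solutions $\chi(x_R)w(x/\varepsilon)$ tend weakly to zero, and show that
$$\mathscr F(0,R\cap\Omega)\le C\theta^p|R|.$$
Subadditivity would imply $\mathscr F(0,\Omega)\le C\theta^p$. This contradicts (20) for small $\theta$.

Finally, assume $B=0$ and (H). The cell solutions are $w=A^{-1}(\eta+\tau)$, with $\eta$ constant and $\tau$ periodic, divergence-free and of mean zero. The matrix $\langle A^{-1}\rangle_Q$ has positive definite symmetric part, so it is invertible. Hence $V$ contains no nonzero $(0,\eta)$ exactly when $\langle A^{-1}\tau\rangle_Q=0$ for all such $\tau$. This says that each field $A^{-T}a$ is orthogonal to all such $\tau$. By Fourier series, that is equivalent to $A^{-T}a$ being curl-free. ∎

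**Proof of Proposition 5.** Let $A^\dagger$ be the right inverse and put $A_n^\dagger=A^\dagger(\cdot/\varepsilon_n)$. Since $f$ is continuous with $p$-growth, a perturbation tending to zero in $L^p$ does not change the limiting energy of an equi-integrable sequence.

The sequences in Theorem 2(ii) are equi-integrable and satisfy $\mathscr A_nu_n=\operatorname{div}h_n$ with $h_n\to0$ in $L^p$. They can therefore be replaced by the exact solutions $u_n-A_n^\dagger h_n$. Restricting the infimum defining $e(\varepsilon)$ in Section 5.4 to exact solutions proves the first assertion.

The inequality "$\le$" in (7) follows by applying (L) to $w(x/\varepsilon_n)$.

For the converse, let $(\xi,\eta)\in V$ and fix $\kappa$. Take $\Omega=Q$, $\varepsilon_n=1/n$, and a sequence $u_n$ from Theorem 2(ii) for the constant pair $(\xi,\eta)$. Lemma 10 gives $\tau_n\in\mathcal T(Q)$ with $A_nu_n-\eta-\tau_n\to0$ in $L^p$. Put
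$$u_n'=u_n-A_n^\dagger(A_nu_n-\eta-\tau_n),$$
so that $A_nu_n'=\eta+\tau_n$.

Rescaling to $nQ$ and extending periodically gives a solution of $\operatorname{div}(Aw)=0$ with means $(\xi_n,\eta)$, where $\xi_n\to\xi$. Averaging its integer translates shows that $(\xi_n,\eta)\in V$. Hence $(\xi-\xi_n,0)\in V$. We can therefore correct the means by adding a periodic solution whose $L^p(Q)$ norm is $O(|\xi-\xi_n|)$.

The corrected fields are admissible in (7), and their energies are at most $G^\kappa(\xi,\eta)+o(1)$. Let $\kappa\to0$. ∎
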